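# The critical gradient growth for parabolic equations on the Sierpinski gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\partial_tu\,d\nu=\mathcal Lu\,d\nu+f(t,x,u,\nabla u)\,d\mu$ on the Sierpinski gasket, where the Hausdorff measure $\nu$ and the Kusuoka measure $\mu$ are mutually singular. Liu and Qian solved it for Lipschitz $f$. We show that it is locally well posed for all $f$ of growth $|\nabla u|^p$ if and only if $p<\log15/\log(9/5)=4.607\ldots$. Solutions are global under quadratic growth, and can blow up for every $p>2$. They are Lipschitz continuous in the resistance metric, and for Lipschitz $f$ they are Hölder continuous in time with exponent $2-d_s$. Both exponents are optimal. The proofs use a sharp estimate for the set where a harmonic function has small gradient. This estimate also settles a conjecture of Strichartz and Tse on harmonic energy measures.

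**Keywords** Dirichlet forms, Sierpinski gasket, Kusuoka measure, semi-linear parabolic equations, critical exponent

**Mathematics Subject Classification** 28A80, 35K58, 60J45

## 1 Introduction

Diffusion on the Sierpinski gasket $\mathbb S$ is governed by two measures. Mass is measured by the Hausdorff measure $\nu$. The gradient of a function of finite energy is defined almost everywhere for the Kusuoka measure $\mu$, which is singular to $\nu$ (see [Ku, Ki1]). An equation with both diffusion and convection therefore takes the form

$$\partial_tu\,d\nu=\mathcal Lu\,d\nu+f(t,x,u,\nabla u)\,d\mu,\qquad u|_{V_0}=0,\quad u(0)=\psi. \tag{1.1}$$

Such equations were introduced by Liu and Qian [LQ1] in connection with backward stochastic differential equations.

In [LQ2, Theorem 4.16], Liu and Qian proved existence and uniqueness when $f(t,x,y,z)$ is globally Lipschitz in $(y,z)$. When $f(\cdot,\cdot,0,0)=0$ and $\psi$ has finite energy, they also obtained Hölder continuity. Their exponents are $1/2$ in the resistance metric and any $\theta<\frac32(1-d_s/2)=0.476\ldots$ in time, where $d_s=2\log3/\log5$. They treated the Burgers equation as well. Hinz and Meinert [HM1, HM2] studied a vector form of the Burgers equation and linear equations with first order terms. We know of no result on (1.1) for $f$ superlinear in $\nabla u$.

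In this paper we find the exact range of admissible growth. Put

$$p_*=\frac{\log15}{\log(9/5)}=4.607\ldots$$

- If $f$ grows like $|\nabla u|^p$ with $p<p_*$, then (1.1) is locally well posed (Theorem 4.4).
- If $p\ge p_*$, there is such an $f$ for which (1.1) has no weak solution, for any initial value and on any time interval (Theorem 5.3).
- Solutions are global if $|f|\le K(1+|\nabla u|^2)$, and can blow up for each $p>2$ (Theorem 4.4 and Proposition 5.2).
- For Lipschitz $f$ with $f(\cdot,\cdot,0,0)$ bounded, and any $\psi\in L^2(\nu)$, the exponents of [LQ2] improve to $1$ in space and $2-d_s=0.634\ldots$ in time. These are optimal (Theorem 4.5).

The threshold $p_*$ has no Euclidean counterpart, since on a smooth domain smooth data give local solutions for every $p$. It arises because, on a small cell, $\mu$ can be very far from a rescaled copy of itself.

To control this effect we need to know how often the gradient of a harmonic function is small. Strichartz and Tse [ST] conjectured that the density of one harmonic energy measure with respect to another lies in $L^q$ for all $q<\log15/\log9$. Tsougkas [Ts] recently proved this for $q<\log(35/3)/\log9$, and in the full range when the denominator has boundary values $(0,-1,1)$. We prove the whole conjecture (Corollary 3.3). Negative moments of matrix products and their coding modulo $3$ already appear in [Ts]. Our new step is a stopping argument which gives a uniform bound in every direction.

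Section 2 fixes notation. Section 3 proves the gradient inequalities, and Section 4 applies them to existence, uniqueness and regularity. Section 5 contains the blow-up and non-existence results.

The exponent $p_*$ is sharp for coefficients measurable in $x$, which is the setting of [LQ2]. We do not decide whether the particular choice $f=|\nabla u|^p$ is solvable for $p\ge p_*$.

## 2 Preliminaries

Positive constants $C,c$ may change from line to line. They may depend on the fixed exponents and on a finite time horizon $T$. We put

$$r=3/5,\qquad \beta=\frac{\log(5/3)}{\log3},\qquad\text{so that}\quad r=3^{-\beta},\quad p_*=\frac{2+\beta}{1-\beta}.$$

The standard facts recalled below can be found in [Ki1, Ku, LQ2].

### The gasket and its Dirichlet form

Let $V_0=\{o_1,o_2,o_3\}$ be the vertices of a unit equilateral triangle, and let $\mathbf F_i(x)=(x+o_i)/2$. For a word $w=w_1\cdots w_m$ of length $|w|=m$, write $\mathbf F_w=\mathbf F_{w_1}\circ\cdots\circ\mathbf F_{w_m}$ and $\mathbb S_w=\mathbf F_w(\mathbb S)$. Then $\nu(\mathbb S_w)=3^{-m}$. Let $V_m=\bigcup_{|w|=m}\mathbf F_w(V_0)$.

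The energy $\mathcal E(v)$ is the limit of $r^{-m}\sum(v(x)-v(y))^2$, the sum running over the edges of level $m$. Its domain is $\mathcal F\subset C(\mathbb S)$, and $\mathcal F_0=\{v\in\mathcal F:v|_{V_0}=0\}$. The resistance metric satisfies $R(x,y)\asymp|x-y|^{\log(5/3)/\log2}$ and $|v(x)-v(y)|^2\le R(x,y)\mathcal E(v)$.

### Harmonic functions

Let $\mathcal H$ be the space of harmonic functions modulo constants, with norm $|h|=\mathcal E(h)^{1/2}$. Boundary values identify $\mathcal H$ with the plane $\{v\in\mathbb R^3:v_1+v_2+v_3=0\}$. The harmonic extension rule gives $h\circ\mathbf F_w=5^{-|w|}B_wh$, where $B_w=B_{w_m}\cdots B_{w_1}$ and

$$(B_iv)_i=3v_i,\qquad (B_iv)_j=v_j-v_i\quad(j\ne i). \tag{2.1}$$

Each $B_i$ is self-adjoint with eigenvalues $3$ and $1$. Hence the singular values $\sigma_w\ge\sigma_w'$ of $B_w$ satisfy

$$\sigma_w\sigma'_w=3^{|w|},\qquad 1\le\sigma_w'\le3^{|w|/2}\le\sigma_w,\qquad 1\le\sigma'_{wi}/\sigma'_w\le3 .$$

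Let $H_mv$ be the function which agrees with $v$ on $V_m$ and is harmonic in each cell of level $m$. For $v\in\mathcal F_0$ put $v_m=H_{m+1}v-H_mv$. Then $v=\sum_{m\ge0}v_m$ in $\mathcal F_0$.

We use one test function repeatedly. Let $\Phi\in\mathcal F_0$ be harmonic in the cells of level $1$, with value $2/5$ at $\mathbf F_3o_1$ and $\mathbf F_3o_2$, and value $1/5$ at $\mathbf F_1o_2$. Direct computation gives

$$\mathcal E(v,\Phi)=r^{-1}[v(\mathbf F_3o_1)+v(\mathbf F_3o_2)]-v(o_1)-v(o_2)-\tfrac43v(o_3), \tag{2.2}$$

and $\Phi\ge cr^n$ on $\mathbb S_{i^nj}$ for $n\ge1$, $j\ne i$. We write $\Phi_w$ for $\Phi\circ\mathbf F_w^{-1}$ extended by zero.

### The Kusuoka measure and gradients

Let $\mu_{\langle v\rangle}$ be the energy measure of $v$. For any orthonormal basis $h,h^\perp$ of $\mathcal H$, the Kusuoka measure is $\mu=\frac12(\mu_{\langle h\rangle}+\mu_{\langle h^\perp\rangle})$. The gradient is a linear map $\nabla:\mathcal F\to L^2(\mu)$ with $\mu_{\langle v\rangle}=|\nabla v|^2\mu$. In particular $|\nabla h|^2+|\nabla h^\perp|^2=2$.

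For $|w|=m$, self-similarity of energy measures gives

$$\int_{\mathbb S_w}g\,d\mu=\int(g\circ\mathbf F_w)J_w\,d\mu,\qquad (|\nabla v|^2\circ\mathbf F_w)\,J_w=r^{-m}|\nabla(v\circ\mathbf F_w)|^2, \tag{2.3}$$

where $J_w=\frac12 15^{-m}(|\nabla B_wh|^2+|\nabla B_wh^\perp|^2)$. Choosing singular vectors for $h,h^\perp$, we find a unit vector $e_w\in\mathcal H$ such that

$$15^{-m}\max\{\sigma_w'^{\,2},\tfrac12\sigma_w^2|\nabla e_w|^2\}\le J_w\le15^{-m}\sigma_w^2\le r^m. \tag{2.4}$$

Thus $\frac1215^{-m}\sigma_w^2\le\mu(\mathbb S_w)\le r^m$.

Define $\ell_w$ on $\mathbb S_w$ by $\ell_w\circ\mathbf F_w=(r^m/J_w)^{1/2}$. By (2.4) and the identity $J_{wi}=(J_w\circ\mathbf F_i)J_i$,

$$\ell_w\le\sigma_w,\qquad \ell_w\le\ell_{wi}\le3\ell_w\quad\text{on }\mathbb S_{wi}. \tag{2.5}$$

### The heat semigroup

Let $\mathcal L$ be the generator of $(\mathcal E,\mathcal F_0)$ on $L^2(\nu)$, with semigroup $P_t$ and kernel $k_t$. For a finite measure $\lambda$, put $P_t\lambda=\int k_t(\cdot,y)\lambda(dy)$. With $d_w=\log5/\log2$, the estimates of Barlow and Perkins [BP] for Brownian motion $X$ give

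$$k_t(x,y)\le Ct^{-d_s/2}e^{-c(|x-y|^{d_w}/t)^{1/(d_w-1)}},\qquad \mathbb P_x\Big(\sup_{s\le t}|X_s-x|\ge a\Big)\le Ce^{-c(a^{d_w}/t)^{1/(d_w-1)}}. \tag{2.6}$$

For $t\le T$, let $j\ge0$ be the least integer with $5^{-j}\le t$. Then

$$k_t(x,y)+t|\partial_tk_t(x,y)|\le C3^je^{-c2^j|x-y|}. \tag{2.7}$$

Indeed, (2.6) bounds $k_s$ by $C3^je^{-2c2^j|x-y|}$ for $s\in[t,2t]$, and the spectral theorem gives $|\partial_s^2k_s|\le Ct^{-2}3^j$ there. Taylor's formula with step $te^{-c2^j|x-y|}$ yields (2.7). The spectral theorem also gives

$$\mathcal E(P_t\lambda)^{1/2}\le Ct^{-1/2-d_s/4}|\lambda|(\mathbb S). \tag{2.8}$$

Note that $1/2+d_s/4<1$.

## 3 Gradient inequalities

By (2.3), gradients are amplified where $J_w$ is small. We first estimate the size of this set, and then deduce $L^p(\mu)$ bounds for gradients.

Put $N(v)=\max_i|v_i|$ and $\eta=2+2\beta=2.92994\ldots$, so that $3^\eta=25$. By (2.1), $N(v)\le N(B_iv)\le3N(v)$.

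**Lemma 3.1.** *For all $m\ge0$ and $v\in\mathcal H\setminus\{0\}$,*

$$\sum_{|w|=m}N(B_wv)^{-\eta}\le\tfrac32N(v)^{-\eta}.$$

*Proof.* Let $\Gamma$ be the group generated by $-1$ and the permutations of coordinates. It preserves $N$ and permutes the $B_i$ by conjugation. Put $e=(0,1,-1)$ and $e'=(1,-\frac12,-\frac12)$, so that $B_1e=e$ and $B_1e'=3e'$.

*Step 1: the orbit of $e$.* We use the coding of [Ts]. Let $U$ be the set of integer vectors in $\mathcal H$ whose coordinates are pairwise incongruent modulo $3$. It is $\Gamma$-invariant and contains $e$. If $v\in U$, then $B_iv\in U$, and $i$ is the only index at which $B_iv$ is divisible by $3$. So, for $v\in U$ and a given length of $w$, the vector $B_wv$ determines both $w$ and $v$.

Suppose that $B_we=\pi B_{w'}e$ with $\pi\in\Gamma$ and $|w|=|w'|$. The right side equals $B_{\pi w'}\pi e$, so $w=\pi w'$ and $\pi e=e$. The stabiliser of $e$ has order two. Hence each $\Gamma$-orbit contains $B_we$ for at most two words of a given length $n$.

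The vectors $B_we$ are primitive, because they lie in $U$ and $\det B_w$ is a power of $3$. If $w\ne1^n$, then $N(B_we)\ge3$. For $l\ge3$, the orbits of primitive vectors with $N=l$ are represented by $(a,l-a,-l)$ with $0<a<l/2$ and $\gcd(a,l)=1$. There are $\phi(l)/2$ of them, where $\phi$ is Euler's function. Therefore

$$\sum_{|w|=n,\ w\ne1^n}N(B_we)^{-\eta}\le\sum_{l\ge3}\frac{\phi(l)}{l^\eta}=\frac{\zeta(\eta-1)}{\zeta(\eta)}-1-2^{-\eta}=0.279\ldots \tag{3.1}$$

*Step 2: induction on $m$.* The case $m=0$ is trivial. Assume the claim for all lengths less than $m$. By symmetry and scaling, we may take $v=e+\alpha e'$ with $0\le\alpha\le2/3$. Then $N(v)=1+\alpha/2$ and

$$\sum_iN(B_iv)^{-\eta}=M(\alpha):=(1+\tfrac32\alpha)^{-\eta}+(3-\tfrac32\alpha)^{-\eta}+(3+\tfrac32\alpha)^{-\eta}.$$

*Case 1: $\alpha\ge2/59$.* Put $x=\alpha/N(v)\in[1/30,1/2]$. Then

$$N(v)^\eta M(\alpha)=(1+x)^{-\eta}+\tfrac1{25}(1-x)^{-\eta}+\tfrac1{25}.$$

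This function of $x$ is convex, and its values at the endpoints are $0.9925\ldots$ and $0.6496\ldots$. So it is less than $1$. The claim follows by applying the induction hypothesis to the three vectors $B_iv$.

*Case 2: $\alpha<2/59$.* Here $N(v)^\eta\le(60/59)^\eta<1.051$. Choose $k$ with $3^k\alpha\in(2/9,2/3]$, taking $k=\infty$ if $\alpha=0$.

Let $|w|=n\le k$ and $w\ne1^n$. Since $N(B_2e')=N(B_3e')=3/2$, we have $N(B_we')\le3^n/2$. Hence

$$N(B_wv)\ge N(B_we)-\tfrac13\ge\tfrac89N(B_we).$$

As $(9/8)^\eta<1.42$, (3.1) gives

$$\sum_{|w|=n,\ w\ne1^n}N(B_wv)^{-\eta}<0.4\qquad(n\le k).$$

If $m\le k$, the claim follows from $1.051\times(1+0.4)<3/2$.

If $m>k$, let $\mathcal P$ consist of the words $w\ne1^k$ of length $k$ and the three words $1^ki$. Every word of length $m$ has exactly one prefix in $\mathcal P$. The function $M$ is convex, with $M(2/9)=0.516\ldots$ and $M(2/3)=0.279\ldots$. Thus

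$$N(v)^\eta\sum_{w\in\mathcal P}N(B_wv)^{-\eta}\le1.051\,[0.4+M(3^k\alpha)]<1.051\times0.92<1.$$

Applying the induction hypothesis to the vectors $B_wv$, $w\in\mathcal P$, completes the proof. ∎

**Theorem 3.2.** *For every $0\le s<\beta$,*

$$\sup_{h\in\mathcal H,\ |h|=1}\int|\nabla h|^{-s}\,d\mu<\infty .$$

*Proof.* Let $\Lambda(\epsilon)=\sup_{|h|=1}\mu\{|\nabla h|\le\epsilon\}$. It suffices to prove $\Lambda(\epsilon)\le C\epsilon^s$ for every $s\in(0,\beta)$.

Let $|h|=1$, $|w|=m$ and $\epsilon\le3^{-m}/2$. Put $g=B_wh/|B_wh|$ and write $B_wh^\perp=aB_wh+bg^\perp$. Then $|a|\le3^m$, and $|b|=3^m/|B_wh|$ because $\det B_w=3^m$.

Put $J=15^mJ_w$. On the set where $|\nabla h|\circ\mathbf F_w\le\epsilon$, (2.3) gives $|\nabla B_wh|^2\le\epsilon^2J$. On that set, therefore,

$$J\le(\tfrac12+a^2)|\nabla B_wh|^2+2b^2\le\tfrac12J+2b^2 .$$

So $J\le4b^2$ and $|\nabla g|\le2\cdot3^m\epsilon|B_wh|^{-2}$ there. Summing over the cells, we obtain

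$$\mu\{|\nabla h|\le\epsilon\}\le4r^m\sum_{|w|=m}|B_wh|^{-2}\,\Lambda\big(2\cdot3^m\epsilon|B_wh|^{-2}\big). \tag{3.2}$$

By Lemma 3.1 and Hölder's inequality,

$$\sum_{|w|=m}|B_wh|^{-2-2s'}\le C3^{m(\beta-s')/(1+\beta)}\qquad(0\le s'<\beta).$$

For $\delta>0$ let $Q=\sup_{\epsilon>0}\Lambda(\epsilon)(\epsilon+\delta)^{-s}$, which is finite. Using the last bound in (3.2) with $s'=s$ and $s'=0$, we get

$$\Lambda(\epsilon)\le CQ\big[3^{-m\beta(\beta-s)/(1+\beta)}\epsilon^s+3^{-m\beta^2/(1+\beta)}\delta^s\big].$$

Fix $m$, independently of $\delta$, so large that the right side is at most $\frac12Q(\epsilon+\delta)^s$. For $\epsilon>3^{-m}/2$ use $\Lambda\le1$. It follows that $Q\le(2\cdot3^m)^s$. Now let $\delta\to0$. ∎

**Corollary 3.3** (the Strichartz–Tse conjecture). *For any non-constant harmonic functions $h,h'$ and any $1<q<\log15/\log9$, the density $d\mu_{\langle h'\rangle}/d\mu_{\langle h\rangle}$ belongs to $L^q(\mu_{\langle h\rangle})$.*

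*Proof.* The integral in question is $\int|\nabla h'|^{2q}|\nabla h|^{2-2q}d\mu$. Here $\nabla h'$ is bounded and $2q-2<\beta$. ∎

The range in Corollary 3.3 cannot be enlarged [Ts].

From now until the end of Section 4, fix $2\le p<p_*$ and a number $\gamma$ with

$$0\le\gamma<\beta,\qquad p(1-\beta)<2+\gamma\le p. \tag{3.3}$$

Such a $\gamma$ exists because $p<p_*$. One may take $\gamma=0$ whenever $p<\log9/\log(9/5)=3.738\ldots$.

**Definition 3.4.** Let $\rho_w=r^{|w|}(\sigma_w')^\gamma$. The Morrey type spaces $\mathcal M$, of signed measures, and $\mathcal X\subset\mathcal F_0$ are defined by finiteness of

$$\|\lambda\|_{\mathcal M}=\sup_w\frac{|\lambda|(\mathbb S_w)}{\rho_w},\qquad \|v\|_{\mathcal X}=\sup_w\Big(\frac1{\rho_w}\int_{\mathbb S_w}|\nabla v|^p\,d\mu\Big)^{1/p}.$$

The weights satisfy

$$r^{|w|}\le\rho_w\le\min\{(r3^{\gamma/2})^{|w|},\ \sigma_w^{-\beta}\},\qquad \rho_{wi}\ge r\rho_w. \tag{3.4}$$

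Hence measures in $\mathcal M$ have no atoms, $\|\mu\|_{\mathcal M}\le1$, and $\|g\nu\|_{\mathcal M}\le\|g\|_{L^2(\nu)}$ since $3^{-1/2}<r$. The space $\mathcal X$ is a Banach space, and $\|v\|_\infty\le C\|v\|_{\mathcal X}$. Its norm is lower semicontinuous on $\mathcal F_0$, so Minkowski's inequality applies to $\mathcal F_0$-valued integrals.

**Lemma 3.5.** *For $|w|=m$, every $c>0$ and $\lambda\in\mathcal M$,*

$$\int_{\mathbb S_w}\ell_w^{2+\gamma}\,d\mu\le C\rho_w,\qquad \int e^{-c2^m\operatorname{dist}(y,\mathbb S_w)}\,|\lambda|(dy)\le C\rho_w\|\lambda\|_{\mathcal M}.$$

*Proof.* By (2.3), (2.4) and Theorem 3.2, the first integral equals

$$r^{m(1+\gamma/2)}\int J_w^{-\gamma/2}d\mu\le Cr^m3^{m\gamma}\sigma_w^{-\gamma}=C\rho_w .$$

For the second we check that adjacent cells have comparable weights. This is the doubling property of $\mu$ (cf. [Ki2]). Distinct intersecting cells of equal level have addresses $\xi ij^k$ and $\xi ji^k$. If $E_j$ is the projection onto the eigenspace of $B_j$ for the eigenvalue $3$, then

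$$\sigma_{\xi ij^k}\asymp3^k\|E_jB_iB_\xi\|+\sigma_\xi .$$

The right side is symmetric in $i,j$, because $(B_iv)_j=-(B_jv)_i$. So the two weights are comparable.

Passing to intersecting ancestors, we deduce that $\rho_{w'}\le Cn^2\rho_w$ whenever $|w'|=m$ and $\operatorname{dist}(\mathbb S_w,\mathbb S_{w'})\le n2^{-m}$, $n\ge1$. There are at most $Cn^2$ such words $w'$. Summing over $n$ proves the bound. ∎

For $v\in\mathcal F_0$ and $|\xi|=m$, put

$$D_\xi(v)=r^{-m}\max_{\mathbb S_\xi}|v_m|,\qquad [v]_m=\max_{|w|\le m}\ \frac1{\rho_w}\sum_{|\xi|=m,\ \mathbb S_\xi\subset\mathbb S_w}D_\xi(v).$$

**Theorem 3.6.** *There is $\delta>0$ such that the following hold for $v\in\mathcal F_0$.*

*(a) $\|v_m\|_{\mathcal X}\le C3^{-\delta m}[v]_m$. If $p=2$, then also $\|v_m\|_{\mathcal X}^2\le C\|v_m\|_\infty[v]_m$.*

*(b) $[v]_m\le C5^m\|v\|_\infty$.*

*(c) If $\lambda\in\mathcal M$ and $\mathcal E(v,\varphi)=\int\varphi\,d\lambda$ for all $\varphi\in\mathcal F_0$, then $D_\xi(v)\le C|\lambda|(\mathbb S_\xi)$ and $[v]_m\le C\|\lambda\|_{\mathcal M}$.*

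*Proof.* (a) Write $q=2+\gamma$, $A=[v]_m$ and $D_\xi=D_\xi(v)$. Then $D_\xi\le A\rho_\xi$. The function $v_m$ is harmonic in the cells of level $m+1$. So (2.3) and (2.5) give $|\nabla v_m|\le CD_\xi\ell_\xi$ on $\mathbb S_\xi$.

By (3.3) and (3.4), there is $\delta>0$ such that

$$\rho_\xi^{\,p}\,\sigma_\xi^{p-q}\le\sigma_\xi^{p(1-\beta)-q}\le3^{-p\delta m}.$$

Suppose first that $\mathbb S_w\subset\mathbb S_\xi$ with $|\xi|=m$. By (2.5), $\ell_\xi^p\le\sigma_\xi^{p-q}\ell_w^q$ on $\mathbb S_w$. Lemma 3.5 gives

$$\int_{\mathbb S_w}|\nabla v_m|^pd\mu\le CD_\xi^p\sigma_\xi^{p-q}\rho_w\le CA^p3^{-p\delta m}\rho_w. \tag{3.5}$$

If $|w|<m$, we sum the first inequality in (3.5) over the cells $\mathbb S_\xi\subset\mathbb S_w$:

$$\int_{\mathbb S_w}|\nabla v_m|^pd\mu\le C\sum_\xi D_\xi^p\sigma_\xi^{p-q}\rho_\xi\le CA^{p-1}3^{-p\delta m}\sum_\xi D_\xi\le CA^p3^{-p\delta m}\rho_w. \tag{3.6}$$

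This proves the first bound.

If $p=2$, then $q=2$ and $\rho_\xi=r^m$, so $D_\xi\rho_\xi\le\|v_m\|_\infty$. Hence $D_\xi^2\le A\|v_m\|_\infty$ in (3.5), and $D_\xi^2\rho_\xi\le D_\xi\|v_m\|_\infty$ in (3.6). This proves the second bound.

(b) There are $3^{m-|w|}$ terms in the sum defining $[v]_m$, each at most $2r^{-m}\|v\|_\infty$. Now use $\rho_w\ge r^{|w|}$ and $3r>1$.

(c) Take $\varphi=v_m1_{\mathbb S_\xi}\in\mathcal F_0$. By orthogonality, $\mathcal E(v,\varphi)=\mathcal E(\varphi)\ge cr^{-m}\|\varphi\|_\infty^2$. On the other hand, $\mathcal E(v,\varphi)\le|\lambda|(\mathbb S_\xi)\|\varphi\|_\infty$. ∎

## 4 Semi-linear parabolic PDEs

Let $f:[0,\infty)\times\mathbb S\times\mathbb R^2\to\mathbb R$ be Borel measurable. Our growth condition is the following.

**(A$_p$)** For each $M$ there is $K_M$ such that, for $t,|y|,|\bar y|\le M$ and with $Z=1+|z|+|\bar z|$,

$$|f(t,x,0,0)|\le K_M,\qquad|f(t,x,y,z)-f(t,x,\bar y,\bar z)|\le K_M\big(Z^p|y-\bar y|+Z^{p-1}|z-\bar z|\big).$$

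The condition weakens as $p$ increases, so assuming $p\ge2$ loses nothing. We write $f[u](t)=f(t,\cdot,u(t),\nabla u(t))$.

We begin with the linear equation. The Lipschitz continuity of resolvent kernels in the resistance metric goes back to [BP]. The next lemma is a version for time-dependent singular sources.

**Lemma 4.1.** *Let $1/3<b<1$, and define $\theta\in(0,1)$ by $5^{-\theta}=rb$. Let $\lambda(s)$, $s\le T$, be a measurable family of measures with $|\lambda(s)|(\mathbb S_w)\le b^{|w|}$ for all $w$. Then $U(t)=\int_0^tP_{t-s}\lambda(s)\,ds$ satisfies*

$$|U(t,x)-U(t',y)|\le C\big(|t-t'|^\theta+R(x,y)\big).$$

*Proof.* For each $\lambda=\lambda(s)$, summing (2.7) over the cells of level $j$ gives

$$\|P_t\lambda\|_\infty+t\|\mathcal LP_t\lambda\|_\infty\le C(3b)^j\le Ct^{\theta-1}. \tag{4.1}$$

Therefore

$$\|U(t+\tau)-U(t)\|_\infty\le C\int_0^\tau s^{\theta-1}ds+C\int_0^\infty\min(s^{\theta-1},\tau s^{\theta-2})\,ds\le C\tau^\theta .$$

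Theorem 3.6(c) gives $\|v_m\|_\infty\le C5^{-m}\|\mathcal Lv\|_\infty$. So

$$\|U(t)_m\|_\infty\le C\int_0^\infty\min(s^{\theta-1},5^{-m}s^{\theta-2})\,ds\le C(rb)^m .$$

Since $U(t)_m$ is harmonic in the cells of level $m+1$, its oscillation on any cell $\mathbb S_w$ is at most $Cr^{|w|-m}\|U(t)_m\|_\infty$. Summing over $m$, we see that $U(t)$ oscillates by at most $Cr^{|w|}$ on $\mathbb S_w$. This is the Lipschitz bound in $R$. ∎

*Remark.* If $\lambda(s)=g(s)\mu$ with $g\in L^\infty(0,T;L^2(\mu))$, one can take $b=r^{1/2}$. Then $U$ is Lipschitz in space and has the endpoint exponent $\frac32(1-d_s/2)$ in time. So the exponent $1/2$, suggested as the correct one in [LQ2, Remark 4.12], is not optimal.

For measures in $\mathcal M$ we take $b=r3^{\gamma/2}$, which gives

$$\theta=2-d_s-\gamma d_s/4>\tfrac32(1-d_s/2). \tag{4.2}$$

**Lemma 4.2.** *There is $\kappa\in(0,1)$ such that, for $t\le T$ and $\lambda\in\mathcal M$,*

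$$[P_t\lambda]_m\le C\min(5^mt^{\theta-1},t^{-1})\|\lambda\|_{\mathcal M},\qquad \|P_t\lambda\|_{\mathcal X}\le Ct^{\kappa-1}\|\lambda\|_{\mathcal M}.$$

*Proof.* Assume $\|\lambda\|_{\mathcal M}=1$, and put $g=t|\mathcal LP_t\lambda|$. We claim that $\|g\nu\|_{\mathcal M}\le C$. Let $j$ be as in (2.7).

If $|w|\ge j$, let $\xi$ be the prefix of $w$ of length $j$. By (2.7) and Lemma 3.5, $g\le C3^j\rho_\xi$ on $\mathbb S_\xi$. So

$$\int_{\mathbb S_w}g\,d\nu\le C(3r)^{j-|w|}\rho_w\le C\rho_w .$$

If $|w|<j$, we integrate (2.7) in $x$ first. With a smaller $c$, this gives

$$\int_{\mathbb S_w}g\,d\nu\le C\int e^{-c2^{|w|}\operatorname{dist}(y,\mathbb S_w)}|\lambda|(dy)\le C\rho_w .$$

This proves the claim. The first estimate now follows from (4.1) and Theorem 3.6(b),(c).

Choose $\epsilon\in(0,1)$ with $5^\epsilon<3^\delta$. By Theorem 3.6(a),

$$\|P_t\lambda\|_{\mathcal X}\le Ct^{-1}\sum_m3^{-\delta m}(5^mt^\theta)^\epsilon\le Ct^{\epsilon\theta-1}. \qquad ∎$$

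**Definition 4.3.** Let $\psi\in L^2(\nu)$. A *weak solution* of (1.1) on $[0,T]$ is a function $u\in L^1(0,T;\mathcal F_0)$ such that $f[u]\in L^1(dt\,d\mu)$ and, for all $\varphi\in\mathcal F_0$ and a.e. $t$,

$$\langle u(t),\varphi\rangle_\nu=\langle\psi,\varphi\rangle_\nu+\int_0^t\big[\langle f[u](s),\varphi\rangle_\mu-\mathcal E(u(s),\varphi)\big]ds .$$

This includes the weak solutions of [LQ2]. By (2.8), and by testing against eigenfunctions of $\mathcal L$, the identity is equivalent to

$$u(t)=P_t\psi+\int_0^tP_{t-s}(f[u](s)\mu)\,ds. \tag{4.3}$$

We can now prove the main existence result.

**Theorem 4.4.** *Let $2\le p<p_*$ and let $\gamma$ satisfy (3.3). Suppose that $f$ satisfies (A$_p$) and that $\psi\in\operatorname{Dom}(\mathcal L)$.*

*(a) There exist $T^*\in(0,\infty]$ and a weak solution $u$ which is bounded in $\mathcal X$ on $[0,T]$ for each $T<T^*$. It is the only weak solution with this property. If $T^*<\infty$, then $\sup_{t<T^*}\|u(t)\|_{\mathcal X}=\infty$.*

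*(b) For $T<T^*$, with $\theta$ given by (4.2) and $C$ depending also on the data,*

$$|u(t,x)-u(s,y)|\le C\big(|t-s|^\theta+R(x,y)\big)\qquad\text{on }[0,T]\times\mathbb S. \tag{4.4}$$

*(c) Let $p=2$. If $u$ is bounded on $[0,T^*)\times\mathbb S$, or if $|f|\le K(1+z^2)$, then $T^*=\infty$.*

*Proof.* (a) The measure $\lambda_0=(\mathcal L\psi)\nu$ lies in $\mathcal M$. By Theorem 3.6, $[\psi]_m\le C$ and $\psi\in\mathcal X$. Equation (4.3) becomes

$$u(t)=\psi+\int_0^tP_{t-s}\big(\lambda_0+f[u](s)\mu\big)\,ds. \tag{4.5}$$

Apply (A$_p$) and Hölder's inequality on each cell. They show that $v\mapsto f(t,\cdot,v,\nabla v)\mu$ is bounded and Lipschitz from each ball of $\mathcal X$ into $\mathcal M$, uniformly for $t\le T$.

By Lemma 4.2, the integral in (4.5) over an interval of length $\tau$ maps bounded $\mathcal M$-valued functions to bounded $\mathcal X$-valued functions, with norm at most $C\tau^\kappa$. The contraction principle gives local existence and uniqueness.

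Suppose that $u$ is bounded in $\mathcal X$ on $[0,t_0)$. The part of (4.5) involving $\psi$, $\lambda_0$ and $f[u]|_{[0,t_0)}$ is then bounded in $\mathcal X$ for $t\in[t_0,t_0+1]$. So the same contraction argument continues $u$ beyond $t_0$.

(b) Apply Lemma 4.1 to (4.5). The function $\psi$ is Lipschitz in $R$ by the last step of the proof of that lemma, since $\|\psi_m\|_\infty\le Cr^m\max_{|\xi|=m}\rho_\xi\le C(rb)^m$.

(c) Here $\gamma=0$. Suppose that $T^*<\infty$. In both cases $|f[u]|\le K(1+|\nabla u|^2)$ on $[0,T^*)$ for some $K\ge1$. The constants below depend on $T^*$, but not on $t<T^*$.

*Step 1: boundedness.* We use the classical exponential change of unknown. The function $e^{\pm Ku}-1$ is a weak solution of the linear equation whose source has $\mu$-density

$$e^{\pm Ku}\big(\pm Kf[u]-K^2|\nabla u|^2\big)\le K^2e^{\pm Ku}.$$

To see this, test the equation for the Steklov time averages $u^\epsilon$ against $\pm Ke^{\pm Ku^\epsilon}\varphi$, and use the chain rule for energy measures. The limit $\epsilon\to0$ is justified because, on $[0,T]$ with $T<T^*$, we have $u^\epsilon\to u$ uniformly and in $L^2(0,T;\mathcal F_0)$.

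Let $Y$ be the position at time $\tau\le t$ of Brownian motion stopped on $V_0$. Duhamel's formula and (4.1) give

$$e^{\pm Ku(t,x)}\le\mathbb E_x\big[e^{\pm Ku(t-\tau,Y)}\big]+C\tau^\theta\sup_{s\le t}\|e^{\pm Ku(s)}\|_\infty. \tag{4.6}$$

Fix $\tau$ with $C\tau^\theta\le1/2$ and iterate. This shows that $u$ is bounded on $[0,T^*)\times\mathbb S$.

*Step 2: a modulus of continuity.* Put

$$\Omega_m=\sup\{|u(t,x)-u(t,y)|:t<T^*,\ |x-y|\le2^{-m}\}.$$

Let $m$ be large, $\tau=8^{-m}$, $t\ge T^*/2$ and $|x-y|\le2^{-5m}$. The expectation in (4.6) has the form $1+P_\tau g$ with $g$ bounded, so its energy is at most $C/\tau$. Its values at $x$ and $y$ thus differ by at most $C(8r^5)^{m/2}$, and $8r^5<1$.

Multiply (4.6) at $x$, with the plus sign, by (4.6) at $y$, with the minus sign. If $Y,Y'$ are independent and both start from $x$, we obtain

$$e^{K(u(t,x)-u(t,y))}\le\mathbb E\cosh\big(K[u(t-\tau,Y)-u(t-\tau,Y')]\big)+Ce^{-cm}.$$

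By (2.6), $|Y-Y'|\le2^{-m}$ outside an event of probability at most $Ce^{-cm}$. The times $t\le T^*/2$ are covered by (b). Hence

$$e^{K\Omega_{5m}}\le\cosh(K\Omega_m)+Ce^{-cm}.$$

Since $\cosh a<e^a$ for $a>0$, the decreasing sequence $\Omega_m$ tends to $0$. For large $m$ we then have

$$\Omega_{5m}\le C\Omega_m^2+Ce^{-cm}\le5^{-4}\Omega_m+Ce^{-cm}.$$

Iterating, and using monotonicity, we get $\Omega_m\le C(m+1)^{-4}$.

*Step 3: the bound in $\mathcal X$.* Let $L=\sup_{t\le T}\|u(t)\|_{\mathcal X}$ with $T<T^*$. Then $\|f[u](t)\mu\|_{\mathcal M}\le K(1+L^2)$ for $t\le T$. Integrating the first estimate of Lemma 4.2 in (4.5) gives

$$[u(t)]_m\le C(m+1)(1+L^2).$$

Also $\|u(t)_m\|_\infty\le\Omega_m$. We use the second bound of Theorem 3.6(a) for $m>n$. For $m\le n$ we use its first bound together with Theorem 3.6(b). This yields

$$L\le C5^n+C(1+L)\sum_{m>n}(m+1)^{-3/2}.$$

For $n$ large the last term can be absorbed. So $L$ is bounded independently of $T<T^*$, which contradicts (a). ∎

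We return to the Lipschitz case treated in [LQ2].

**Theorem 4.5.** *Suppose that $f$ is Lipschitz in $(y,z)$, uniformly in $(t,x)$, and that $f(\cdot,\cdot,0,0)$ is bounded. For every $\psi\in L^2(\nu)$, (1.1) has exactly one weak solution on $[0,T]$. It satisfies (4.4) with $\theta=2-d_s$ on $[\epsilon,T]\times\mathbb S$, for each $\epsilon>0$.*

*Neither exponent can be increased, even if $f(\cdot,\cdot,0,0)=0$ and $\psi\in\operatorname{Dom}(\mathcal L)$.*

*Proof.* For two weak solutions, $g(t)=\mathcal E(u(t)-\bar u(t))^{1/2}$ is integrable. By (2.8) it satisfies $g(t)\le C\int_0^t(t-s)^{-1/2-d_s/4}g(s)\,ds$, so it vanishes.

For existence take $p=2$ and $\gamma=0$. Since $\psi\nu\in\mathcal M$, Lemma 4.2 gives $\|P_t\psi\|_{\mathcal X}\le Ct^{\kappa-1}$. The map $v\mapsto f(t,\cdot,v,\nabla v)\mu$ is now globally Lipschitz from $\mathcal X$ to $\mathcal M$. Moreover

$$t^{1-\kappa}\int_0^te^{-a(t-s)}(t-s)^{\kappa-1}s^{\kappa-1}ds\le Ca^{-\kappa/2}\qquad(t\le T).$$

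So, for $a$ large, (4.3) is a contraction for the norm $\sup_{t\le T}t^{1-\kappa}e^{-at}\|u(t)\|_{\mathcal X}$.

Restart (4.3) at time $\epsilon/2$. Lemma 4.1 applies to the integral term. For $t\ge\epsilon$ the remaining term is $P_{t-\epsilon}\psi'$ with $\psi'\in\operatorname{Dom}(\mathcal L)$, and Theorem 4.4(b) with $f=0$ applies to it. This proves (4.4).

For optimality, let $\psi$ be the positive first eigenfunction of $-\mathcal L$, and let $f=1_{\{t>1\}}\,y$. For $t\le1$, $u(t)$ is a positive multiple of $\psi$. Since $\psi$ is superharmonic, $\psi\ge c\Phi$. Hence

$$\psi(\mathbf F_1^mo_2)-\psi(o_1)\ge cr^m\ge cR(\mathbf F_1^mo_2,o_1),$$

and the space exponent is optimal.

Next let $v=u-P_t\psi$, which vanishes for $t\le1$. Take $w=12^m$ and $\tau=5^{-m}$. Since $\sigma_w\ge3^m$, (2.4) gives $\int\Phi_w\,d\mu\ge cr^m$. For large $m$, continuity gives $u\ge c$ on $[1,1+\tau]\times\mathbb S_w$. Test the equation for $v$ against $\Phi_w$ and use (2.2):

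$$c\,\tau r^m\le C(3^{-m}+\tau r^{-m})\sup_{t\le1+\tau}\|v(t)\|_\infty .$$

So the supremum is at least $cr^{2m}=c\,\tau^{2-d_s}$. As $P_t\psi$ is smooth in $t$, the time exponent is optimal. ∎

*Remark.* Let $u$ be a bounded weak solution of the Burgers equation, where $f=yz$, as in [LQ2, Proposition 5.3]. It also solves (1.1) with the Lipschitz coefficient $u(t,x)z$. So it satisfies (4.4) with $\theta=2-d_s$ at positive times.

## 5 Blow-up and non-existence

We now show that the thresholds $2$ and $p_*$ in Theorem 4.4 are sharp. Both proofs use a weighted Poincaré inequality. The idea of combining such an inequality with a positive test function comes from the Euclidean theory of gradient blow-up [Al, So].

**Lemma 5.1.** *If $p>2$ and $v\in\mathcal F$, then $(\operatorname{osc}_{\mathbb S}v)^p\le C\int\Phi|\nabla v|^pd\mu$.*

*Proof.* Let $w=i^nj$ with $n\ge1$ and $j\ne i$. By Hölder's inequality, $\mu(\mathbb S_w)\le r^n$ and $\Phi\ge cr^n$ on $\mathbb S_w$,

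$$\operatorname{osc}_{\mathbb S_w}v\le Cr^{n/2}\Big(\int_{\mathbb S_w}|\nabla v|^2d\mu\Big)^{1/2}\le Cr^{n(1-2/p)}\Big(\int\Phi|\nabla v|^pd\mu\Big)^{1/p}.$$

There are six such cells for each $n$, and their union is the connected dense set $\mathbb S\setminus V_0$. Now sum over $n$. ∎

**Proposition 5.2.** *Let $p>2$ and $f=|z|^p$. If $\langle\psi,\Phi\rangle_\nu$ is large enough, then (1.1) has no weak solution for all times.*

*Proof.* Put $y(t)=\langle u(t),\Phi\rangle_\nu$, so that $y\le\|u(t)\|_\infty$. By (2.2) and Lemma 5.1,

$$y'\ge c\|u(t)\|_\infty^p-C\|u(t)\|_\infty .$$

If $y(0)$ is large, then $y'\ge\frac c2y^p$ for as long as the solution exists. So $y$ blows up in finite time. ∎

Let $\varsigma$ be the reflection of $\mathbb S$ which fixes $o_1$. Put $\mathbb S^+=\bigcup_{m\ge0}\mathbb S_{1^m2}$ and $\mathbb S^-=\varsigma(\mathbb S^+)$. These sets cover $\mathbb S\setminus\{o_1\}$. They meet only at the points $z_m=\mathbf F_1^m\mathbf F_2o_3$, which are fixed by $\varsigma$.

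**Theorem 5.3.** *Let*

$$f(x,z)=\big(1_{\mathbb S^+}(x)-1_{\mathbb S^-}(x)\big)\,(K+|z|^p),$$

*which satisfies (A$_p$). Suppose that $p>p_*$ and $K>0$, or that $p=p_*$ and $K$ is sufficiently large. Then (1.1) has no weak solution on $[0,T]$, for any $T>0$ and any $\psi\in L^2(\nu)$.*

*Proof.* Suppose that $u$ is a weak solution. Choose $\chi\in C_c^\infty(0,T)$ with $\chi\ge0$ and $\int\chi=1$, and put

$$V=\tfrac12\int\chi(t)\,[u(t)-u(t)\circ\varsigma]\,dt\in\mathcal F_0,\qquad A=\Big\|\int\chi'(t)u(t)\,dt\Big\|_\infty<\infty .$$

Then $V(z_m)=0$ for all $m$. Let $\varphi\in\mathcal F_0$ be non-negative and vanish on $\mathbb S^-$. Test the equation against $\varphi$ and $\varphi\circ\varsigma$, subtract, and apply Jensen's inequality. This gives

$$\mathcal E(V,\varphi)\ge\int\varphi\,(K+|\nabla V|^p)\,d\mu-A\int\varphi\,d\nu. \tag{5.1}$$

Below, $c$ and $C$ depend only on $p$. The meaning of "large $m$" may depend on $V$, $A$ and $K$.

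*Step 1: a lower bound for $V$.* Let $x_m=\mathbf F_1^mo_2$ and $y_m=V(x_m)$. The cell $\mathbb S_{1^m2}$ has vertices $x_{m+1},x_m,z_m$. Let $\varphi$ be harmonic in $\mathbb S_{1^{m-1}2}$ and in $\mathbb S_{1^m2}$, equal to $1$ at $x_m$, and zero at their other vertices and outside these two cells. Then

$$\mathcal E(V,\varphi)=r^{-m}(2y_m-y_{m-1})+r^{-m-1}(2y_m-y_{m+1})=r^{-m-1}(3g_m-g_{m+1}),$$

where $g_m=y_m-y_{m-1}/5$.

We have $\int\varphi\,d\mu\ge cr^m$ by (2.4), whereas $\int\varphi\,d\nu\le C3^{-m}$. So (5.1) gives $3g_m-g_{m+1}\ge cKr^{2m}$ for $m\ge m_0$. The sequence $g_m$ is bounded, so iteration gives $g_m\ge cKr^{2m}$ for $m\ge m_0$. Hence $y_m\ge5^{m_0-m}y_{m_0}+cKr^{2m}$ for $m>m_0$. Since $r^2>1/5$, it follows that

$$y_m\ge cKr^{2m}\qquad\text{for large }m .$$

*Step 2: the flux towards $z_m$.* Fix a large $m$. For $k\ge0$ let $w(k)=1^m23^k$, so that $\mathbf F_{w(k)}o_3=z_m$. Put

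$$\phi_k=r^{-(m+k+1)}\big[V(\mathbf F_{w(k)}o_1)+V(\mathbf F_{w(k)}o_2)\big].$$

Step 1 gives $\phi_0\ge cKr^m$. By (2.2) and (5.1),

$$\phi_{k+1}-\phi_k=\mathcal E(V,\Phi_{w(k)})\ge\int\Phi_{w(k)}|\nabla V|^pd\mu-A3^{-m-k}. \tag{5.2}$$

The last terms have sum at most $2A3^{-m}=o(r^m)$. Therefore $\phi_k\ge cKr^m$ for all $k$, when $m$ is large.

*Step 3: a cell of very small measure.* Let $w=w(m)=1^m23^m$. We have $(B_2B_1^mv)_3=v_3-v_2$, since $B_1$ preserves the difference of the last two coordinates. With $E_3$ as in the proof of Lemma 3.5,

$$\sigma_w\le3^m\|E_3B_2B_1^m\|+\|B_2B_1^m\|\le C3^m .$$

So $J_w\le C25^{-m}$ by (2.4).

The function $W=V\circ\mathbf F_w$ vanishes at $o_3$, and $W(\mathbf F_3o_1)+W(\mathbf F_3o_2)=r^{2m+2}\phi_{m+1}$. Its oscillation is thus at least $cr^{2m}\phi_{m+1}$. By (2.3) and Lemma 5.1,

$$\int\Phi_w|\nabla V|^pd\mu=r^{-(2m+1)p/2}\int\Phi\,J_w^{1-p/2}|\nabla W|^pd\mu\ge c\,3^{mp}25^{-m}\phi_{m+1}^p .$$

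For large $m$ we have $\phi_m\ge A3^{-2m}$. So (5.2) with $k=m$ gives $\phi_{m+1}\ge c\,3^{mp}25^{-m}\phi_{m+1}^p$. Combining this with Step 2, we obtain

$$1\ge c\,3^{mp}25^{-m}(Kr^m)^{p-1}=cK^{p-1}\Big(\frac{(9/5)^p}{15}\Big)^m$$

for all large $m$. This is impossible if $p>p_*$. It is also impossible if $p=p_*$ and $cK^{p-1}>1$. ∎
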